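# The exact size of the over-fitting effect of trimming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two samples from laws at total variation distance $\alpha_0$ come unusually close in Wasserstein distance when a fraction $\alpha_0+\delta$ is optimally trimmed from each. We show that on the line the remaining distance is $O_P(1/(n\delta))$ throughout the range $\delta\gg n^{-1/2}$, with no smoothness assumption. When the densities agree on a set of positive mass, we give a necessary and sufficient condition for over-fitting and an asymptotic equivalent with an explicit constant. We also find the limit for densities with simple crossings and, at a fixed trimming level, for arbitrary densities in any dimension.

## 1. Over-fitting: existence vs. size

Suppose that two laboratories measure the same quantity and that both records contain some faulty readings. The underlying laws $P$ and $Q$ then differ but have a common part. Álvarez-Esteban, del Barrio, Cuesta-Albertos and Matrán [1] call them $\alpha$-similar if this part has weight at least $1-\alpha$, which amounts to $\alpha_0:=d_{\rm TV}(P,Q)\le\alpha$. To assess similarity from samples of sizes $n$ and $m$, they remove a fraction $\alpha$ of each so as to minimize the Wasserstein distance between the remainders. Write $\mathcal W_n(\alpha)$ for this minimum and put $N=nm/(n+m)$. Untrimmed samples from one regular law lie at distance of order $N^{-1/2}$, and the method works because trimmed samples can be closer.

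**Definition 1.** *Over-fitting* occurs at the levels $\alpha_n$ if $\sqrt N\,\mathcal W_n(\alpha_n)\to0$ in probability.

Theorem 2 of [1] establishes over-fitting for the quadratic distance when $\sqrt N(\alpha_n-\alpha_0)\to+\infty$ and the sample sizes are comparable. The densities must have bounded support, a positive lower bound and bounded derivatives. The theorem gives no rate and no converse.

We supply both. For instance, if $P=Q$ has a density $f$ satisfying a mild lower bound, over-fitting for the quadratic distance occurs if and only if $\sqrt N\alpha_n\to\infty$. If also $\alpha_n\to0$, then in probability
$$
N\alpha_n\,\mathcal W_n(\alpha_n)\to\frac{\sqrt2}{3}\left(\frac{\Gamma(5/6)}{4\Gamma(7/6)}\int f^{1/3}\right)^{3/2}.
$$
When $P\ne Q$, over-fitting can even occur below the similarity level.

Section 2 gives the rate and Section 3 the exact asymptotics. The proofs are in the Appendix.

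Throughout, $p\ge1$ is the Wasserstein exponent, $\beta=1/(p+1)$, and $m=m(n)$ is such that $N\to\infty$. The samples are independent, with empirical measures $P_n,Q_m$. The laws have densities $f,g$ and distribution functions $F,G$. We put $w=f\wedge g$ and $w(I)=\int_Iw$, and assume $\alpha_0=1-\int w<1$. We write $\delta_n=\alpha_n-\alpha_0$, and $|\mu|$ for the mass of a measure $\mu$. Constants $c,C$ may change from line to line.

## 2. Trimming and over-fitting

### 2.1. Trimming as partial transportation

The set $\mathcal R_\alpha(P)$ of $\alpha$-trimmings consists of the probabilities dominated by $P/(1-\alpha)$, and $\mathcal W_n(\alpha)=\mathcal W_p(\mathcal R_\alpha(P_n),\mathcal R_\alpha(Q_m))$. A *plan* for two finite measures is a measure $\pi$ on pairs whose marginals $\pi_1,\pi_2$ they dominate. Its cost is $c(\pi)=\int|x-y|^p\,d\pi$.

Let $\mathcal C(\alpha)$ and $\mathcal C_n(\alpha)$ be the least cost of a plan of mass $1-\alpha$ for $(P,Q)$ and for $(P_n,Q_m)$, respectively. Then
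$$\mathcal C_n(\alpha)=(1-\alpha)\,\mathcal W_n(\alpha)^p .$$
Both functions are convex, lower semicontinuous and nonincreasing, and $\mathcal C(\alpha)=0$ exactly when $\alpha\ge\alpha_0$. We set $\mathcal C=+\infty$ on $(-\infty,0)$.

### 2.2. Related work

The closest results after [1] are due to del Barrio and Matrán. They obtained the rate $1/n$ on the line up to logarithms [6], and then the exact order $n^{-1/d}$ for the uniform law on $[0,1]^d$ [7]. These statements concern a fixed trimming level and identify no limit. Struleva et al. [13] give rates for a penalized version of the distance, and Lemma 1 below is an estimate of that kind. The question in [1] about tests with uniform level has been answered by Inouzhe [10] using kernels, and is not our subject.

Several of our tools are borrowed.

- The penalized form of partial transport is that of Caffarelli and McCann [4].
- Theorem 4 uses the subadditive method for matching functionals [8, 12].
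- Total variation problems are commonly solved level set by level set [5]. Łochowski [11] treats the sup-norm analogue of our Brownian problem.
- Power functionals of Brownian motion are known to be stable at inverse local time [3]. Lévy processes with two reflecting barriers are studied in [2]. We rederive the facts needed from both.

### 2.3. The rate

We use the following condition on the common part.

**(A)** Up to a null set, $\{w>0\}$ is a countable union of disjoint intervals $J_k$, with $w\ge c_k>0$ on $J_k$, such that
$$\Sigma_1=\sum_k c_k^{\beta-1}w(J_k)<\infty,\qquad \Sigma_2=\sum_k\sqrt{w(J_k)}<\infty .$$

Under the assumptions of [1], one interval suffices. Condition (A) also holds if $w$ is bounded, has finitely many monotone pieces and satisfies $\int w^\beta<\infty$: split each piece into the sets $\{2^{-k-1}<w\le2^{-k}\}$. Normal laws are therefore covered. In all cases $\int w^\beta\le\Sigma_1$.

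**Theorem 1.** *Assume (A). There are $c,C>0$, depending only on $p$, such that if $\alpha_0+\delta<1$ and $\sqrt N\delta\ge C(1+\Sigma_2)$, then*
$$\mathbb P\left(\mathcal C_n(\alpha_0+\delta)>C\,\Sigma_1^{p+1}(N\delta)^{-p}\right)\le2e^{-cN\delta^2}.$$

If $\delta_n=r_n/\sqrt N\to0$ with $r_n\to\infty$, this sharpens the $o_P(1)$ of [1] to $\sqrt N\,\mathcal W_n(\alpha_n)=O_P(1/r_n)$. For $p>1$, some condition like (A) is needed.

**Proposition 1.** *For any laws on $[0,1]$, if $\alpha_0+\delta<1$ and $\sqrt N\delta\ge C$, then $\mathcal C_n(\alpha_0+\delta)\le C\delta(N\delta^2)^{-p}$ with probability at least $1-2e^{-cN\delta^2}$.*

*Conversely, there is a law $P=Q$, uniform on a subset of $[0,1]$, such that for $n=m$ and $\delta=N^{-a}$ with $0<a<1/2$, one has $\mathcal C_n(\delta)\ge N^{-o(1)}\delta(N\delta^2)^{-p}$ with probability tending to one.*

Thus for $p=2$ the threshold for over-fitting over all laws on $[0,1]$ is $N^{-1/3}$ instead of $N^{-1/2}$.

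## 3. Exact asymptotics

For an asymptotic equivalent we add a second condition, which is trivial when $P=Q$.

**(B)** The line splits into finitely many intervals, on each of which the sign of $f-g$ (positive, negative or zero) is a.e. constant.

Define
$$
\kappa_p=2\beta^2\left(\frac{\Gamma(1-\beta/2)}{4\Gamma(1+\beta/2)}\right)^{p+1},\qquad K=\kappa_p\left(\int_{\{f=g\}}w^\beta\right)^{p+1},
$$
$$
\Delta_n(\alpha)=\inf_{s>0}\left\{\mathcal C(\alpha-s)+K(Ns)^{-p}\right\}.
$$
The integral in $K$ is the functional of Zador's quantization theorem [9], restricted to the set where the densities agree. In $\Delta_n$, a part $s$ of the trimming removes sampling noise, and the rest removes the difference between the populations.

**Theorem 2.** *Assume (A), (B) and $\alpha_n\to\alpha_0$.*

*(i) If $K>0$, over-fitting occurs if and only if $\Delta_n(\alpha_n)=o(N^{-p/2})$. In that case*
$$\mathcal C_n(\alpha_n)/\Delta_n(\alpha_n)\to1\quad\text{in probability}.$$

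*(ii) If $K=0$ and $\sqrt N\delta_n\to+\infty$, then $N\delta_n\mathcal W_n(\alpha_n)\to0$ in probability.*

**Corollary 1 (Separated contaminations).** *In (i), suppose that $P=Q$, or that $\{f>g\}$ and $\{f<g\}$ are at positive distance. Then over-fitting occurs if and only if $\sqrt N\delta_n\to+\infty$, and in that case*
$$N\delta_n\,\mathcal W_n(\alpha_n)\to\big(K/(1-\alpha_0)\big)^{1/p}\quad\text{in probability}.$$

So the rate in Theorem 1 is optimal, and the condition on $\alpha_n$ in [1] is necessary for these pairs. It is not necessary for all pairs.

**Example 1 (Touching contaminations).** On $(-1,0)$, $(0,1)$, $(1,2)$, let $f$ take the values $\frac12,\frac14,\frac14$ and $g$ the values $\frac14,\frac12,\frac14$. Then $\alpha_0=\frac14$ and $\mathcal C(\alpha_0-t)\asymp t^{p+1}$. For $p=2$, Theorem 2 shows that $\mathcal W_n(\alpha_0)$ has exact order $N^{-3/5}$. It also shows that negative $\delta_n\to0$ produce over-fitting if and only if $\delta_n=o(N^{-1/3})$.

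The constant $\kappa_p$ comes from a variational problem. For a path $D$ on $[0,T]$, let
$$H_T(D)=\inf_u\left\{\int_0^T|D-u|^p\,dt+u^-\right\},$$
where $u$ has bounded variation and $u^-$ is its total decrease. Let $B$ be a standard Brownian motion.

**Proposition 2.** *For $\gamma\ge0$, the quantity $T^{-1}\mathbb EH_T(B_t+\gamma t)$ converges, as $T\to\infty$, to its supremum $\Lambda(\gamma)$. Moreover*
$$\Lambda(0)=\frac{(p\kappa_p)^\beta}{1-\beta},\qquad \Lambda(0)-\gamma\le\Lambda(\gamma)\le\min\{\Lambda(0),\ \Gamma(p+1)(2\gamma)^{-p}\}.$$

For $p>1$ it follows that $0<\int_0^\infty\Lambda<\infty$. This integral governs densities that cross transversally, for which $K=0$.

**Theorem 3.** *Let $p>1$. Suppose that $f,g$ are positive and $C^1$ on a compact interval and vanish outside it. Suppose that the zeros $z_1,\dots,z_k$ of $f-g$ in this interval are interior and simple. Put*
$$q=\frac{p-1}{p+1},\qquad A_1=2\int_0^\infty\Lambda(\gamma)\,d\gamma\ \sum_{i=1}^k\frac{f(z_i)^{2\beta}}{|f'(z_i)-g'(z_i)|}.$$
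*If $\delta_n\to0$ and $\sqrt N\delta_n\to+\infty$, then*
$$N^p\delta_n^{(p-1)/2}\,\mathcal C_n(\alpha_n)\to2\beta\,q^{(p-1)/2}A_1^{(p+1)/2}\quad\text{in probability}.$$

For $p=2$ the distance then has order $N^{-1}\delta_n^{-1/4}$.

At a fixed level, neither (A) nor (B) is needed, and the dimension is arbitrary.

**Theorem 4.** *Let $f,g$ be any densities on $\mathbb R^d$. If $n/(n+m)\to\rho\in(0,1)$ and $\alpha_n\to\alpha\in(\alpha_0,1)$, then $N^{1/d}\mathcal W_n(\alpha_n)$ converges in probability to a finite positive constant, identified in (10).*

Some questions remain. We have no closed form for $\int\Lambda$ or for the constant in Theorem 4. When $K=0$ and Theorem 3 does not apply, we have only the upper bound of Theorem 2(ii). We do not treat $\delta_n\to0$ for $d\ge2$.

## Appendix

### A.1. Penalized transportation and proof of Theorem 1

Let $V_\lambda(\mu,\nu)=\max_\pi\{\lambda|\pi|-c(\pi)\}$, the maximum being over all plans. Convex duality gives
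$$\mathcal C_n(\alpha)=\sup_{\lambda\ge0}\{\lambda(1-\alpha)-V_\lambda(P_n,Q_m)\},\tag{1}$$
and the expression in braces is concave in $\lambda$. The functional $V_\lambda$ is monotone and superadditive in the pair of measures. Adding mass $t$ to either measure raises it by at most $\lambda t$.

From now on $\mu,\nu$ are the Poissonized empirical measures. They are independent Poisson processes with atoms of mass $1/n$ and $1/m$, and mean densities $f$ and $g$. The natural coupling with $P_n,Q_m$ changes $V_\lambda$ by at most $2\lambda/\sqrt N$ in mean. With the Efron–Stein inequality this gives
$$V_\lambda(P_n,Q_m)=\mathbb EV_\lambda(\mu,\nu)+O_P(\lambda/\sqrt N).\tag{2}$$
We also use the Poincaré inequality for Poisson processes. If a functional of $(\mu|_I,\nu|_I)$ changes by at most $\lambda$ times the mass of an added atom, its variance is at most $\lambda^2(P(I)/n+Q(I)/m)$.

Keeping atoms with probabilities $w/f$ and $w/g$ yields the *cores* $\mu^0,\nu^0$, and likewise $P_n^0,Q_m^0$.

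To each $\lambda>0$ we attach the scales
$$\varepsilon=(N^p\lambda)^{-\beta},\qquad h=\frac1{N\varepsilon},\qquad \ell=\frac1{N\varepsilon^2}.$$
They satisfy
$$h^p=(\lambda/N)^{1-\beta}=\lambda\varepsilon,\qquad \lambda h=h^p\ell,\qquad \lambda=\ell^p\varepsilon^{p-1},\qquad \lambda/\sqrt N=h^p\sqrt\ell .$$
The *deficit* of an interval,
$$\mathcal D(I)=\lambda w(I)-\mathbb EV_\lambda(\mu|_I,\nu|_I),$$
is subadditive in $I$.

**Lemma 1.** *Suppose that on $I$ we have $w\ge c_I>0$ and $f\ge(1+\gamma)w$, where $0\le\gamma\le1$. For every integer $j\ge1$, with $b=w(I)/j$,*
$$\mathcal D(I)\le Cw(I)\left\{c_I^{-p}(b/N)^{p/2}+\lambda(bN)^{-1/2}e^{-\gamma^2bN/8}\right\}.\tag{3}$$
*In particular, even with the cores in place of $\mu,\nu$,*
$$\mathcal D(I)\le C\left\{c_I^{\beta-1}w(I)h^p+\lambda\sqrt{w(I)/N}\right\}.\tag{4}$$

*Proof.* Thin $\mu,\nu$ to mean densities $(1+\gamma)w$ and $w$. Cut $I$ into $j$ pieces $I'$ with $w(I')=b$. On each piece, scale the heavier measure down to the mass of the lighter one and couple them monotonically.

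The quantile map of $w$ on $I$ is $1/c_I$-Lipschitz. The empirical measure of $k$ uniform points on $[0,1]$ is at expected $\mathcal W_p^p$-distance at most $Ck^{-p/2}$ from the uniform law. So, given counts $k,l\ge1$, the expected cost is at most
$$C(b/c_I)^p\left(k^{1-p/2}/n+l^{1-p/2}/m\right).$$
A Poisson variable satisfies $\mathbb E[k^{1-p/2};k\ge1]\le C(\mathbb Ek)^{1-p/2}$. Hence each piece costs at most $Cc_I^{-p}b(b/N)^{p/2}$ in mean.

The unused mass of $\nu$ is $\xi_+$, where $\xi=\nu(I')-\mu(I')$ has mean $-\gamma b$ and variance at most $2b/N$. Chernoff's bound with parameter $\gamma N/2$ gives $\mathbb P(\xi>0)\le e^{-\gamma^2bN/4}$. By Cauchy–Schwarz, $\mathbb E\xi_+\le\sqrt{2b/N}\,e^{-\gamma^2bN/8}$. This proves (3).

For (4), take $\gamma=0$ and $j=\lceil w(I)/b_*\rceil$, with $b_*=N(c_I^p\lambda/N)^{2\beta}$. ∎

*Proof of Theorem 1.* Let $L=\frac\lambda2(|P_n^0|+|Q_m^0|)-V_\lambda(P_n^0,Q_m^0)$. Poissonization and (4) give
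$$\mathbb EL\le C_1\Sigma_1\lambda\varepsilon+C_1(1+\Sigma_2)\lambda/\sqrt N .$$
Choose $\lambda$ so that $\varepsilon=\delta/(8C_1\Sigma_1)$. Under the assumption on $\delta$, $\mathbb EL\le\lambda\delta/4$.

Changing one observation and its thinning mark changes $L$ by at most $\lambda/n$ or $\lambda/m$. By McDiarmid's inequality, outside an event of probability $2e^{-cN\delta^2}$,
$$L\le\lambda\delta/2\qquad\text{and}\qquad \tfrac12(|P_n^0|+|Q_m^0|)\ge1-\alpha_0-\delta/2.$$
The optimal plan for the cores then has mass at least $1-\alpha_0-\delta$. Its cost is at most $\lambda\delta/2=C\Sigma_1^{p+1}(N\delta)^{-p}$. ∎

### A.2. Proof of Proposition 2

The function $T\mapsto\mathbb EH_T$ is superadditive, which gives the convergence. Adding or subtracting $\gamma t$ from $u$ shows that $\Lambda(0)-\gamma\le\Lambda(\gamma)\le\Lambda(0)$. Next take $u$ to be the running maximum of $D=B+\gamma t$. Then $u-D$ is stochastically smaller than an exponential variable of rate $2\gamma$, which gives the other bound. It remains to compute $\Lambda(0)$.

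*Step 1: level sets.* For $a\in\mathbb R$, let $\Xi_t=p\int_0^t\operatorname{sgn}(B_s-a)|B_s-a|^{p-1}ds$. For a finite union of intervals $E\subset[0,T]$, put
$$\mathcal E_a(E)=\int_E\Xi'_-+\int_{E^c}\Xi'_++\#\{\text{right end points of }E\text{ in }(0,T)\}.$$
By the coarea formula, the functional minimized in $H_T(B)$ equals $\int\mathcal E_a(\{u>a\})\,da$.

The counting term is submodular and $\Xi'$ is nonincreasing in $a$. Hence, for $a\le a'$,
$$\mathcal E_a(E\cup E')+\mathcal E_{a'}(E\cap E')\le\mathcal E_a(E)+\mathcal E_{a'}(E').$$
So each $\mathcal E_a$ has a largest minimizer, and these sets decrease with $a$. For a.e. $a$ they are the level sets of a single function. Therefore
$$H_T(B)=\int\min\mathcal E_a\,da .$$

*Step 2: reflection.* Let $R$ be the Skorokhod reflection of $\Xi$ in $[0,1]$, started at $0$. We claim that $\min\mathcal E_a=R^-$, the total decrease of $R$ on $[0,T]$.

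Since $\Xi'_\pm\ge R'_\pm$, the two integrals in $\mathcal E_a(E)$ add up to at least $R^-+\int_{E^c}R'$. Each component of $E^c$ contributes at least $-1$ to the last integral, and at least $0$ if it starts at time $0$. Thus $\mathcal E_a(E)\ge R^-$.

For equality, let $E^c$ be the set of times $t$ such that the first visit of $R$ to $\{0,1\}$ during $[t,T]$ exists and is at $0$. Then $\Xi'_-=R'_-$ a.e. on $E$, and $\Xi'_+=R'_+$ a.e. on $E^c$. Each component of $E^c$ ends with $R=0$, and starts either at time $0$ or with $R=1$. So all the inequalities are equalities.

*Step 3: excursions.* Index the excursions of $B$ from $a$ by the local time $L^a$, normalized as an occupation density. The path $\Xi$ is monotone on each excursion. By scaling, its increments form a Poisson process of intensity $c_0|y|^{-1-\beta}dy$.

To find $c_0$, let $\phi$ be the bounded solution of $\phi''=2sp\,x^{p-1}\phi$ on $(0,\infty)$ with $\phi(0)=1$. It is a multiple of $\sqrt x\,\mathrm K_\beta(2\beta\sqrt{2sp}\,x^{1/(2\beta)})$, where $\mathrm K_\beta$ is the modified Bessel function. Therefore
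$$-\phi'(0)=(2p\beta^2s)^\beta\,\frac{\Gamma(1-\beta)}{\Gamma(1+\beta)}.$$
By the Itô–Tanaka formula, the sum of the positive increments has Laplace exponent $-\phi'(0)/2$. This exponent also equals $c_0\Gamma(1-\beta)s^\beta/\beta$. Hence
$$\frac{c_0}{\beta}=\frac{(2p\beta^2)^\beta}{2\Gamma(1+\beta)} .$$

In the local time clock, $R$ is a pure jump Markov process of finite variation. Its generator on Lipschitz functions is
$$\mathcal A\varphi(r)=\frac{c_0}\beta\int_0^1\varphi'(z)\operatorname{sgn}(z-r)|z-r|^{-\beta}dz .$$
At state $r$, its total decrease has compensator rate $\chi(r)=c_0r^{1-\beta}/(\beta(1-\beta))$.

The law $\mathrm{Beta}(\beta/2,\beta/2)$ is invariant. Indeed, the substitution $r/(1-r)=sz/(1-z)$ gives
$$\int_0^1\frac{\operatorname{sgn}(z-r)}{|z-r|^{\beta}}\,(r(1-r))^{\beta/2-1}dr=(z(1-z))^{-\beta/2}\int_0^\infty\frac{\operatorname{sgn}(1-s)}{|1-s|^{\beta}}\,s^{\beta/2-1}ds,$$
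and the last integral vanishes by the substitution $s\mapsto1/s$. So $\mathcal A\varphi$ has mean zero for every Lipschitz $\varphi$. Reflection is a contraction in the starting point, so the semigroup preserves Lipschitz functions, and invariance follows. The stationary mean of $\chi$ is
$$\bar\chi=\frac{c_0}{\beta(1-\beta)}\,\frac{\Gamma(1-\beta/2)\Gamma(\beta)}{\Gamma(\beta/2)}=\frac{(p\kappa_p)^\beta}{1-\beta}.$$

*Step 4: summing over levels.* Increments larger than $1$ arrive at a constant rate and reset $R$. The process is therefore uniformly exponentially ergodic, and the Poisson equation for $\chi-\bar\chi$ has a bounded solution.

Apply optional stopping at $L_T^a$, which is a stopping time in the local time clock. There is no decrease before $B$ hits $a$, and the excursion in progress at time $T$ contributes at most $1$. Thus
$$|\mathbb ER^--\bar\chi\,\mathbb EL_T^a|\le C\,\mathbb P(B\text{ hits }a\text{ by time }T).$$
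Since $\int L_T^a\,da=T$, integration over $a$ gives $\mathbb EH_T(B)=\bar\chi T+O(\sqrt T)$. ∎

### A.3. Local analysis

The *flux* of a plan is $S(z)=\pi_1(-\infty,z]-\pi_2(-\infty,z]$. A pair *crosses* $z$ if $x\wedge y\le z<x\vee y$. The mass crossing $z$ is at least $|S(z)|$. Equality holds if the plan is *monotone*, that is, the quantile coupling of its marginals. Optimal plans can be taken monotone.

**Lemma 2.** *If $\eta^p>\lambda$, the flux of a monotone optimal plan for $V_\lambda(\mu,\nu)$ satisfies*
$$|S(z)|\le\sup_{0<t\le\eta}|(\mu-\nu)(z,z+t]|+2(\mu+\nu)(z,z+\eta]\,(\lambda/\eta^p)^{1/(p-1)},$$
*where the last term is $0$ for $p=1$.*

*Proof.* Call the supremum $\omega$ and suppose, by symmetry, that $s=S(z)-\omega>0$. If $S(t-)>0$, no mass of $\mu$ at $t$ is unused, since otherwise a pair with $x<t\le y$ could be shortened. Proceeding atom by atom, we get $S\ge s$ on $[z,z+\eta]$.

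Set $y_0=z$. While $y_{i-1}\le z+\eta$, let $(x_i,y_i)$ be the pair at quantile level $\pi_1(-\infty,y_{i-1}]$. Then $x_i\le y_{i-1}<y_i$ and $\nu(y_{i-1},y_i]\ge s$. Let $k$ be the first index with $y_k>z+\eta$, so that $(k-1)s\le\nu(z,z+\eta]$.

Remove a small mass from each pair $(x_i,y_i)$, $1\le i\le k$, and add it to each pair $(x_i,y_{i-1})$, $2\le i\le k$. Per unit mass, this loses $\lambda$ and saves at least $\sum_{i\le k}(y_i-y_{i-1})^p\ge k^{1-p}\eta^p$. Optimality forces $k^{p-1}\ge\eta^p/\lambda>1$. This is impossible for $p=1$. For $p>1$ it gives the bound, because $k-1\ge k/2$. ∎

On an interval where $f\ge g$ we have $\mathcal D(I)=\mathbb EZ(I)$, with
$$Z(I)=\lambda\nu(I)-V_\lambda(\mu|_I,\nu|_I)\ge0 .$$
Intervals where $f\le g$ are treated symmetrically.

To bound $Z$ from below, define
$$r_z(t)=\inf\{r\ge0:\mu[z-r,z]\vee\nu[z-r,z]\ge t\},\qquad \Psi_z(s)=p\int_0^{|s|}r_z(t)^{p-1}dt,$$
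$$Z^*(I)=\inf_u\left\{\int_I\Psi_z\big((\mu-\nu)(-\infty,z]-u(z)\big)\,dz+\lambda u^-\right\}.$$
If $I_j$ are disjoint subintervals of $J$, then
$$Z(J)\ge\sum_jZ^*(I_j).\tag{5}$$
To see this, take any plan on $J$ and write
$$c(\pi)=\int dz\int_{\text{crossing }z}p\,(z-x\wedge y)^{p-1}d\pi\ \ge\int\Psi_z(S(z))\,dz .$$
The function $u=(\mu-\nu)(-\infty,\cdot\,]-S$ has total decrease at most $\nu(J)-|\pi|$ on $J$, and (5) follows.

**Lemma 3.** *Let $\varepsilon,\ell\to0$ and fix $M\ge1$. Let $I=I_n$ be intervals of length $M\ell$ on which $f\ge g\ge c>0$. Write $\operatorname{av}$ for the average over $I$, and suppose $\operatorname{av}|g-w_0|\to0$.*

*(a) If $\operatorname{av}|(f-g)/\varepsilon-\gamma|\to0$ for some $\gamma\ge0$, then*
$$\liminf\frac{\mathbb EZ^*(I)}{h^p|I|}\ge\Lambda_M,\qquad\limsup\frac{\mathcal D(I)}{h^p|I|}\le\Lambda_M+C\sqrt{w_0/M}.$$
*Here $0\le\Lambda_M\le w_0^\beta\Lambda(\gamma w_0^{-\beta})$, and $\Lambda_M$ tends to this upper bound as $M\to\infty$.*

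*(b) If $\operatorname{av}|f-g-\gamma|\to0$ for some $\gamma>0$, then $\mathcal D(I)=o(h^p|I|)$.*

*Proof.* Put the origin at the left end of $I$. Atoms have mass at most $\varepsilon h$, and $\ell/N=h^2$. In case (a), the functional central limit theorem therefore gives
$$D_n(y):=(\mu-\nu)(0,\ell y]/h\ \Rightarrow\ D(y):=\sqrt{w_0}B_y+\gamma y\quad\text{on }[0,M].$$
Let
$$\mathcal H(D)=\inf_u\Big\{\int_0^Mw_0^{1-p}|D-u|^p+u^-\Big\},\qquad \Lambda_M=\mathbb E\mathcal H(D)/M.$$
By Brownian scaling, $\Lambda_M=w_0^\beta T^{-1}\mathbb EH_T(B_t+\gamma w_0^{-\beta}t)$ with $T=Mw_0^{-(p-1)\beta}$. Proposition 2 gives the assertions about $\Lambda_M$.

*Lower bound.* Fix $r$ and take $z$ uniform on $I$. Then $\mu[z-rh,z]/h$ and $\nu[z-rh,z]/h$ tend to $rw_0$ in probability. Indeed, their means converge in measure by hypothesis, and their variances are $O(\varepsilon)$ times their means. By monotonicity in $r$, it follows that $\Psi_z(hs)/h^p\to w_0^{1-p}|s|^p$ in probability, locally uniformly in $s$.

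In both infima, $u$ may be confined to the range of the path, and that range is tight. Using $\lambda h=h^p\ell$, we obtain
$$Z^*(I)/(h^p\ell)\ge\mathcal H(D_n)-o_P(1).$$
Since $\mathcal H$ is continuous for the uniform norm, Fatou's lemma gives the lower bound.

*Upper bound.* Let $\Phi:I\to I$ be the increasing map that carries the constant density $\operatorname{av}g$ to $g$. Then $\Phi'$ is bounded and $\operatorname{av}|\Phi'-1|\to0$. Pull the measures back by $\Phi$, keeping their names, and write $\mu=\mu^0+\mu^1$.

Now $\mu^0$ and $\nu$ are homogeneous. By Skorokhod's representation we may assume that their centred distribution functions, rescaled as in $D_n$, converge uniformly a.s. to continuous limits. We may also assume that, uniformly in $y$, $\mu^1(0,\ell y]/h\to\gamma y$ in case (a) and $\mu^1(0,\ell y]/\ell\to\gamma y$ in case (b). In case (b), let $D=\sqrt{w_0}B$ be the limit path of $\mu^0-\nu$.

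Fix an outcome and a function $u\in C^1[0,M]$ equal to $D$ at both end points. Evaluating $u'$ at $z/\ell$, define
$$\text{(a)}\quad\mu'=(1-\varepsilon u'_+/w_0)\mu,\qquad\nu'=(1-\varepsilon u'_-/w_0)\nu,$$
$$\text{(b)}\quad\mu'=(1-\varepsilon u'_+/w_0)\mu^0+(\varepsilon u'_-/\gamma)\mu^1,\qquad\nu'=\nu .$$
For large $n$ these measures are nonnegative and dominated by $\mu,\nu$. Their masses differ by $o(h)$. Scale the heavier one down and couple them monotonically. The flux then satisfies $S(\ell y)/h\to D(y)-u(y)$ uniformly. The unused mass of $\nu$ is $h(u^-+o(1))$ in (a), and $o(h)$ in (b).

The limit paths are continuous and $h=o(\ell)$. Hence both measures give mass at least $w_0|I'|-o(h)$ to intervals $I'$ of length $O(h)$, uniformly.

Consider a pair with $x\le z<y$. Monotonicity gives $\mu'(x,z]+\nu'(z,y)\le S(z)$, so $y-x\le(S(z)+o(h))/w_0$. Pairs crossing in the other direction are symmetric. Also
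$$|\Phi(y)-\Phi(x)|^p\le|y-x|^{p-1}\Big|\int_x^y\Phi'^p\Big|.$$
The cost in the original variable is therefore at most
$$\int_I\Phi'^p\,|S|\Big(\frac{|S|+o(h)}{w_0}\Big)^{p-1}dz=h^p\ell\Big(\int_0^Mw_0^{1-p}|D-u|^p+o(1)\Big).$$
In case (b), $u$ can approximate $D$ arbitrarily well, so $Z(I)/(h^p\ell)\to0$.

In case (a) we must remove the end point constraint. Any competitor in $\mathcal H(D)$ can be truncated between the nondecreasing functions $\min_{[y,M]}D$ and $\max_{[0,y]}D$ without increasing either term. After adjusting its end values and smoothing, we obtain
$$\limsup\frac{Z(I)}{h^p\ell}\le\mathcal H(D)+(D(0)-\min D)+(\max D-D(M)).$$
As $\gamma\ge0$, the last two terms have mean at most $C\sqrt{w_0M}$.

Finally, $Z(I)/(h^p\ell)$ has bounded mean by (4) and bounded variance by the Poincaré inequality. It is uniformly integrable, so we may take expectations. ∎

### A.4. Proof of Theorem 2

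The main step is an expansion of the penalized value.

**Proposition 3.** *Assume (A) and (B), and let $\lambda=\lambda_n$ be such that $\varepsilon,\ell\to0$. With $A=\Lambda(0)\int_{\{f=g\}}w^\beta=(pK)^\beta/(1-\beta)$,*
$$V_\lambda(P_n,Q_m)=V_\lambda(P,Q)-Ah^p+o_P(h^p).$$

*Proof.* Recall that $\lambda/\sqrt N=o(h^p)$.

*Step 1: deficits.* If $U$ is a bounded interval on which $f=g$, then
$$\liminf\mathcal D(U)/h^p\ge\Lambda(0)\int_Uw^\beta.\tag{6}$$
Indeed, divide $U$ into blocks of length $M\ell$. For a.e. $x\in U$ with $w(x)>0$, Lebesgue's differentiation theorem shows that the block containing $x$ satisfies Lemma 3(a) with $w_0=w(x)$ and $\gamma=0$. Apply (5) and Fatou's lemma, and let $M\to\infty$.

Next take a bounded number of disjoint intervals $J'$, possibly depending on $n$, each contained in an interval of (B). We claim that
$$\sum\mathcal D(J')\le(A+o(1))h^p.\tag{7}$$
Intersect them with the $J_k$. By (4), the indices $k>k_0$ contribute at most $Ch^p\sum_{k>k_0}c_k^{\beta-1}w(J_k)+o(h^p)$.

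For $k\le k_0$, use a grid of blocks of length $M\ell$. There are boundedly many incomplete blocks, and by (4) each contributes $o(h^p)$. For a complete block $I\subset J_k$, (4) gives $\mathcal D(I)/(h^p|I|)\le C_k\operatorname{av}w$, and these step functions are uniformly integrable.

At a.e. point, Lemma 3(a) applies if $f=g$ there, and Lemma 3(b) applies otherwise. By the reverse Fatou lemma, the complete blocks contribute at most $(A+C_{k_0}M^{-1/2}+o(1))h^p$. Letting $M\to\infty$ and then $k_0\to\infty$ proves (7).

*Step 2: upper bound on $V_\lambda$.* Let $U$ be a finite union of disjoint compact intervals $U_j$, each interior to an interval of (B) on which $f=g$. Apply Lemma 2 at each end point $z$, with a small fixed $\eta$. By Doob's inequality,
$$\mathbb E|S(z)|\le2N^{-1/2}+C\lambda^{1/(p-1)}=o(\varepsilon),$$
where the second term is absent for $p=1$ and equals $C\varepsilon\ell^{p/(p-1)}$ otherwise. Dropping the pairs that cross these points thus loses $o(h^p)$ in mean.

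The mean of a random plan is a plan for the mean measures. Therefore
$$\mathbb EV_\lambda(\mu,\nu)\le V_\lambda(P|_{U^c},Q|_{U^c})+\lambda w(U)-\sum\mathcal D(U_j)+o(h^p).$$
By superadditivity, the first two terms add up to at most $V_\lambda(P,Q)$. Now use (6) and (2), and let $U$ exhaust these intervals.

*Step 3: lower bound on $V_\lambda$.* Choose $\tau=\tau_n$ with $N^{-1/2}\ll\tau\ll\varepsilon$. Let $\pi$ be a monotone optimal plan for $V_\lambda(P,Q)$. Its flux $S$ is continuous and vanishes at infinity. Near a point where $S\ne0$, all the mass of $P$ and $Q$ is used, since otherwise crossing pairs could be shortened. Hence $S'=f-g$ a.e. on $\{S\ne0\}$.

Let (B) have $k$ division points, and put $O=\{|S|>4\tau\}$. The flux is not monotone on any component of $O$, so each component contains a division point. There are thus at most $k$ components $O_j$.

Their end points and the division points outside $O$ cut the line into the $O_j$ and boundedly many further intervals $J'$. At each cut $|S|\le4\tau$, and $\pi(J'\times J')\le w(J')$. Writing $\pi^j$ for the restriction of $\pi$ to $O_j\times O_j$, we get
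$$V_\lambda(P,Q)\le\sum_j\big(\lambda|\pi^j|-c(\pi^j)\big)+\lambda\sum w(J')+12k\lambda\tau.\tag{8}$$

Consider $O_j=(a,b)$, say with $S>4\tau$. On it, $S=F-G-\sigma$ for a constant $\sigma$. The measure $\pi^j$ is the image of Lebesgue measure on $(F(a),G(b)+\sigma)$ under
$$t\mapsto(x,y)=(F^{-1}(t),G^{-1}(t-\sigma)).$$
With probability tending to one, the distribution functions $F_\mu,F_\nu$ are uniformly within $\tau$ of $F,G$. On this event, put $X=F_\mu^{-1}(t+\tau)$ and $Y=F_\nu^{-1}(t-\sigma-\tau)$. Then
$$x\le X\le F^{-1}(t+2\tau)\le G^{-1}(t-\sigma-2\tau)\le Y\le y .$$
The middle inequality holds because $y'=G^{-1}(t-\sigma-2\tau)$ lies in $(a,b)$, so that $F(y')=t-2\tau+S(y')>t+2\tau$. Thus $t\mapsto(X,Y)$ defines a plan for $(\mu|_{O_j},\nu|_{O_j})$ with the same mass as $\pi^j$ and no greater cost.

By (7) and the Poincaré inequality, the intervals $J'$ have total value at least $\lambda\sum w(J')-Ah^p-o_P(h^p)$. Superadditivity, (8) and $\lambda\tau=o(h^p)$ complete the proof. ∎

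*Proof of Theorem 2.* Suppose $K>0$ and $\Delta_n:=\Delta_n(\alpha_n)=o(N^{-p/2})$. Let $s_n$ attain the infimum, and put
$$k_n=K(Ns_n)^{-p}\le\Delta_n,\qquad \lambda_n=pk_n/s_n.$$
Since $k_n=o(N^{-p/2})$, we have $\sqrt Ns_n\to\infty$. Since $\mathcal C(\alpha_n-s_n)\to0$ and $\alpha_n\to\alpha_0$, we have $s_n\to0$. The scale $\varepsilon$ attached to $\theta\lambda_n$ is a constant multiple of $s_n$, so Proposition 3 applies for each fixed $\theta>0$. At this penalty, $Ah^p=(p+1)k_n\theta^{1-\beta}$.

By optimality, $\lambda_n$ is a subgradient of $s\mapsto\mathcal C(\alpha_n-s)$ at $s_n$. Hence
$$\lambda(1-\alpha_n)-V_\lambda(P,Q)\le\mathcal C(\alpha_n-s_n)-\lambda s_n$$
for all $\lambda$, with equality at $\lambda_n$. The concave function $\psi_n(\theta)=\theta\lambda_n(1-\alpha_n)-V_{\theta\lambda_n}(P_n,Q_m)$ therefore satisfies
$$\psi_n(\theta)\le\Delta_n-k_n\big(1+p\theta-(p+1)\theta^{1-\beta}\big)+o_P(k_n),\tag{9}$$
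with equality at $\theta=1$.

The bracket is positive for $\theta\ne1$. So for any $\eta\in(0,1)$, with probability tending to one, $\psi_n$ is maximized in $[1-\eta,1+\eta]$. Since $\psi_n(0)=0$, the ratio $\psi_n(\theta)/\theta$ is nonincreasing, and then
$$\psi_n(1)\le\sup\psi_n\le\tfrac{1+\eta}{1-\eta}\,\psi_n(1-\eta).$$
By (1) and (9), $\mathcal C_n(\alpha_n)/\Delta_n\to1$ in probability. In particular, over-fitting occurs.

Conversely, suppose that over-fitting occurs while $\Delta_n(\alpha_n)\ge cN^{-p/2}$ along a subsequence. Choose $\eta_n\to0$ so slowly that $\mathcal C_n(\alpha_n)=o_P(\eta_nN^{-p/2})$ and $\eta_nN^{p/2}\to\infty$. The function $\Delta_n(\cdot)$ is continuous on $(0,1)$, blows up at $0$, and satisfies $\Delta_n(\alpha_0+t)\le K(Nt)^{-p}$. So along the subsequence there are $\alpha_n'\ge\alpha_n$ with $\alpha'_n\to\alpha_0$ and $\Delta_n(\alpha_n')=\eta_nN^{-p/2}$. The first part gives
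$$\mathcal C_n(\alpha_n)\ge\mathcal C_n(\alpha_n')=(1+o_P(1))\,\eta_nN^{-p/2},$$
a contradiction.

For (ii), define $\Delta_n,s_n,k_n,\lambda_n$ with an arbitrary $K'>0$ in place of $K$. Then $\Delta_n\le K'(N\delta_n)^{-p}=o(N^{-p/2})$. Now $A=0$, so the concave function $\psi_n(\theta)+(p+1)k_n\theta^{1-\beta}$ satisfies (9), with equality at $\theta=1$. The same argument yields $\mathcal C_n(\alpha_n)\le(1+o_P(1))K'(N\delta_n)^{-p}$. Let $K'\to0$. ∎

### A.5. Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Take $\lambda=\theta N^{-p}\delta_n^{-(p+1)/2}$, so that $\varepsilon=\theta^{-\beta}\sqrt{\delta_n}$. Then $N^{-1/2}=o(\varepsilon^2)$ and $\ell=o(\varepsilon)$.

Lemma 2 with $\eta=t\varepsilon$ gives
$$\mathbb E|S(z_i)|\le Ct^2\varepsilon^2+CN^{-1/2}+C_t\,\varepsilon^2(\ell/\varepsilon)^{p/(p-1)}.$$
As $t>0$ is arbitrary, this is $o(\varepsilon^2)$. Cutting at the $z_i$ therefore changes $\mathbb EV_\lambda$ by $o(\lambda\varepsilon^2)=o(h^p\varepsilon)$. We show that the resulting intervals $J$ satisfy
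$$\sum\mathcal D(J)=(A_1+o(1))\,h^p\varepsilon .$$

Within distance $R\varepsilon$ of $z_i$, use blocks of length $M\ell$. The block containing $z_i+t\varepsilon$ satisfies Lemma 3(a) with $w_0=f(z_i)$ and $\gamma=|t|\,|f'(z_i)-g'(z_i)|$. Moreover
$$\int_{\mathbb R}w_0^\beta\Lambda(\gamma w_0^{-\beta})\,dt=\frac{2f(z_i)^{2\beta}}{|f'(z_i)-g'(z_i)|}\int_0^\infty\Lambda .$$
Inequality (5) and Fatou's lemma give the lower bound, on letting $M\to\infty$ and then $R\to\infty$. By (4) and bounded convergence, the same blocks give the matching upper bound for their own contribution.

Cover the remainder by intervals $I$ whose length is comparable to their distance $t\ge R\varepsilon$ from the zeros, with boundedly many at each dyadic scale. On $I$, the larger density is at least $(1+\gamma)w$ with $\gamma=ct\le1$. Fix $1<r<p$ and apply (3) with $b\asymp\ell(\varepsilon/\gamma)^{2r/p}$. This is possible because $w(I)\gg\ell$. We obtain
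$$\mathcal D(I)\le Cth^p\left\{(\varepsilon/\gamma)^r+(\gamma/\varepsilon)^{r/p}e^{-c(\gamma/\varepsilon)^{2-2r/p}}\right\}\le Cth^p(\varepsilon/t)^r .$$
These terms add up to $O(R^{1-r}h^p\varepsilon)$, which proves the claim.

By (2), it follows that
$$N^p\delta_n^{(p-1)/2}\{\lambda(1-\alpha_n)-V_\lambda(P_n,Q_m)\}\to A_1\theta^q-\theta$$
in probability for each $\theta>0$. The functions are concave and the limit has a unique positive maximizer, so the suprema converge. Maximizing the limit and using (1) gives the stated constant. ∎

*Proof of Theorem 4.* Let $\mu_a,\nu_b$ be independent Poisson processes on $\mathbb R^d$, with atoms of mass $1-\rho$ and $\rho$ and constant mean densities $a$ and $b$. By superadditivity,
$$v_\theta(a,b)=\lim_{T\to\infty}T^{-d}\,\mathbb EV_\theta(\mu_a|_{[0,T]^d},\nu_b|_{[0,T]^d})$$
exists and equals the supremum over $T$. It is $\theta$-Lipschitz in $a$ and in $b$. We prove that
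$$N^{p/d}\mathcal C_n(\alpha_n)\to\max_{\theta>0}\Big\{\theta(1-\alpha)-\int v_\theta(f,g)\Big\}\in(0,\infty).\tag{10}$$

Take $\lambda=\theta N^{-p/d}$. Multiply distances by $N^{1/d}$ and masses by $N$. The atoms now have masses $N/n\to1-\rho$ and $N/m\to\rho$. Replacing these by their limits, with the mean densities unchanged, alters the measures by $o(N)$ in expected total variation.

Suppose first that $f,g$ are step functions on finitely many cubes. Optimal pairs have length at most $\theta^{1/d\cdot d/p}=\theta^{1/p}$, so only mass $o(N)$ can pass between different cubes. Hence
$$N^{p/d}\,\mathbb EV_\lambda(\mu,\nu)\to\int v_\theta(f,g).$$
Both sides are $\theta$-Lipschitz in $f$ and $g$ for the $L^1$ norm, so the convergence extends to all densities. By (2), it holds in probability for $N^{p/d}V_\lambda(P_n,Q_m)$.

Finally, $0\le v_\theta/\theta\le a\wedge b$. This ratio tends to $0$ as $\theta\to0$, because a used atom needs a partner within distance $\theta^{1/p}$. It tends to $a\wedge b$ as $\theta\to\infty$, by the law of large numbers in a large fixed cube. So the concave function in (10) tends to $0$ at $0$, is positive for small $\theta$, and tends to $-\infty$ because $\alpha>\alpha_0$. The suprema in (1) therefore converge to its maximum. ∎

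### A.6. Remaining proofs

*Proof of Corollary 1.* Let $\varphi:\mathbb R\to[0,1]$ be $1/\eta$-Lipschitz, equal to $1$ on $\{f>g\}$ and to $0$ on $\{f<g\}$. Every plan for $(P,Q)$ satisfies
$$|\pi|=\int\big\{\varphi(y)+1-\varphi(x)+\varphi(x)-\varphi(y)\big\}d\pi\le\int w+\eta^{-1}\int|x-y|\,d\pi .$$
By Jensen's inequality, $\mathcal C(\alpha_0-t)\ge(\eta t)^p$ for $t>0$.

If $\Delta_n(\alpha_n)=o(N^{-p/2})$, then $\sqrt Ns_n\to\infty$ and $(s_n-\delta_n)_+=o(N^{-1/2})$. So $\sqrt N\delta_n\to+\infty$. Conversely, assume this limit. For every $t>0$,
$$\min\{(\eta t\delta_n)^p,\ K(N(1+t)\delta_n)^{-p}\}\le\Delta_n(\alpha_n)\le K(N\delta_n)^{-p}.$$
Thus $\Delta_n(\alpha_n)\sim K(N\delta_n)^{-p}$, and Theorem 2 applies. ∎

*Proof of Example 1.* Leave the common part in place and shift the surplus of $P$ on $(-4t,0)$ by $4t$. This gives $\mathcal C(\alpha_0-t)\le t(4t)^p$ for $t\le\frac14$.

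In any plan, the pairs with $y\le0$ or $x\ge0$ have mass at most $\frac34$. A plan of mass $\frac34+t$ therefore has mass at least $t$ on $\{x<0<y\}$, and at most $t/2$ of this has $x>-t$. Its cost is at least $t^{p+1}/2$. The remaining claims follow by minimizing $(s-\delta_n)_+^3+(Ns)^{-2}$. ∎

*Proof of Proposition 1.* Define the cores from the measure $P\wedge Q$. Divide $[0,1]$ into $j=\lfloor cN\delta^2\rfloor$ equal intervals and take $\lambda=j^{-p}$. On each interval $I$, equalize the masses of the Poissonized cores and couple them monotonically.

Let $\omega_I$ be the largest absolute difference between their distribution functions on $I$. The cost is at most $j^{1-p}\int_I|S|\le2\lambda\omega_I$, and the unused mass is at most $\omega_I$. By Doob's inequality and Cauchy–Schwarz, $\sum_I\mathbb E\omega_I\le2\sqrt{j/N}$. For small $c$, the variable $L$ in the proof of Theorem 1 thus has $\mathbb EL\le\lambda\delta/4$. The rest of that proof gives the upper bound.

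For the converse, place in $[0,1]$, for each $k\ge1$, a family of $2^k$ intervals of length $c_1k^{-2}2^{-k}$. For small $c_1$ this can be done so that each interval is at least its own length away from all the others. Let $P=Q$ be uniform on their union.

Choose $k$ with $2^k\asymp N\delta^2(\log N)^3$, and let $\Theta=\sum_I(P_n(I)-Q_n(I))_+$, the sum being over the $k$th family. The expected count in each $I$ tends to infinity, so
$$\mathbb E\Theta\asymp k^{-1}\sqrt{2^k/N}\asymp\delta\sqrt{\log N}.$$
By Efron–Stein, $\operatorname{Var}\Theta=O(1/N)$. Hence $\Theta\ge2\delta$ with probability tending to one. A plan of mass $1-\delta$ must then move mass at least $\delta$ over a distance at least $c_1k^{-2}2^{-k}=N^{-o(1)}/(N\delta^2)$. ∎
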